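\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\abs}[1]{\left\vert #1\right\vert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\rt}{\mathrm{root}}

\title[Random walk on critical lattice trees]{A short proof of the scaling limit for the random walk on critical lattice trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ben Arous, Cabezas and Fribergh showed that the simple random walk on sufficiently spread-out critical lattice trees in $\Z^d$, $d>8$, rescales to the Brownian motion on the integrated super-Brownian excursion. They combined known results on the geometry of these trees with a general convergence theorem for walks on critical graphs. We give a short direct proof of the general theorem, and hence of the scaling limit from the same geometric input. The proof compares generators: both on the graph and on the limiting tree, the Poisson equation is solved by integrating against the resistance metric. It uses neither local times nor any earlier invariance principle.
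\end{abstract}

\maketitle

\section{Introduction}

A random walk on a large critical graph, the ``ant in the labyrinth'' of de Gennes, moves much more slowly than a random walk on $\Z^d$. Kesten \cite{Kes} proved this for planar percolation, and Kozma and Nachmias \cite{KN} found the spectral dimension for percolation in high dimensions. The universal scaling limit in high dimensions should be the Brownian motion on the integrated super-Brownian excursion (ISE), constructed by Croydon \cite{Cr09}.

Ben Arous, Cabezas and Fribergh \cite{BCFa} gave four conditions, called $(S)$, $(G)$, $(V)$ and $(R)$, which imply convergence to this process. In \cite{BCF} they showed that $(V)$ can be removed when the graph is sampled according to its edge-volume. They then obtained the scaling limit on lattice trees, using the description of these trees due to Cabezas, Fribergh, Holmes and Perkins \cite{CFHP2,CFHP}.

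This article gives a short proof of the main results of \cite{BCF}, for lattice trees and for general graphs. Like \cite{BCF}, we take the geometry of lattice trees from \cite{CFHP}; that input (Theorem~\ref{thm_input}) does not involve the random walk. Apart from this and the existence of the limiting process, we use only textbook facts.

\subsection{Critical lattice trees}

Join two distinct points of $\Z^d$ when their $\ell^\infty$-distance is at most $L$. A \emph{lattice tree} is a finite subtree of the resulting graph. Let $o$ be the origin and let $z_c$ be the radius of convergence of $\sum_{T\ni o}z^{\abs{E(T)}}$, where $E(T)$ is the edge set of $T$. For $d>8$ and $L$ large the series is finite at $z_c$ \cite{HS}. The \emph{critical lattice tree} takes the value $T\ni o$ with probability proportional to $z_c^{\abs{E(T)}}$.

The height of $T$ is the largest graph distance from $o$ to a vertex of $T$. Given $h>0$, let $T_n$ be the critical lattice tree conditioned to have height at least $hn$, and let $X^{T_n}$ be the simple random walk on $T_n$ started at $o$.

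\begin{theorem}[{\cite[Theorem 1.1]{BCF}}]\label{main_thm}
Let $d>8$ and let $L\geq L_0(d)$ be large enough. There are constants $C_1,C_2\in(0,\infty)$, depending only on $d$ and $L$, such that for every $h>0$
\[
(n^{-1/2}X^{T_n}_{n^3t})_{t\geq0}\longrightarrow (C_1B^{h\text{-}\mathrm{ISE}}_{C_2t})_{t\geq0}
\]
in annealed law, for the topology of uniform convergence on compact time intervals.
\end{theorem}

Here $B^{h\text{-}\mathrm{ISE}}$ is the Brownian motion on the ISE conditioned to reach height $h$. It is defined in Section~\ref{sect_bise}.

\subsection{A direct route to the Brownian motion on the ISE}

The proof in \cite{BCF} rests on the invariance principle of \cite{BCFa}, which approximates the walk by processes on finite subtrees and uses their local times. To apply it, \cite{BCF} must establish condition $(V)$, which compares the volume of the graph with the length measure of those subtrees.

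A shorter route is known. One proves that the graphs, with their resistance metrics and volume measures, converge in the Gromov--Hausdorff--Prokhorov sense. One then quotes the invariance principle of Athreya, L\"ohr and Winter \cite{ALW} for trees (see also \cite{BCK}), or that of Croydon \cite{Cr18} for resistance forms. High-dimensional percolation has recently been treated in this way, see \cite[Remark 1.10]{BRH} and \cite{CCF}. The analysis of the walk is then contained in the quoted theorem. In \cite{ALW,Cr18} it consists of hitting-time estimates, which give tightness, and an identification of the limit through processes killed at a point. A further step passes to discrete time.

We replace this analysis by one identity. Let $A$ be the generator of the Brownian motion on a compact real tree $(T,r)$ with probability measure $\mu$. Every $w$ in the domain of $A$ satisfies
\begin{equation}\label{eq_key}
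w(x)=\text{constant}+\int r(x,z)\,Aw(z)\,\mu(dz).
\end{equation}
The same identity holds on a finite graph, with the effective resistance for $r$ and the stationary law for $\mu$. So convergence of resistances and measures gives convergence of generators in the supremum norm. This yields both tightness and the limit, directly in discrete time. It applies to compact limits, which is all we need; the theorems of \cite{ALW,Cr18} also cover non-compact ones.

The convergence of resistances and measures is also quickly obtained from the hypotheses of \cite{BCF}. For the measures we use the fact that Voronoi cells in a graph are connected. For the resistances we use the fact that the series law holds approximately across a small separating set. Condition $(V)$ never appears, and cut-points play no role.

Several ingredients come from earlier work. The Green function killed at a point is an explicit function of the resistances (see Tetali \cite{Tet}), and passing to the limit in this formula is the central idea of \cite{ALW,Cr18}. Oishi \cite{Oi} uses it to obtain rates of convergence for resolvents and semigroups. Our simplification is to apply the formula only to functions $Aw$, which have mean zero, so that the killing point contributes just a constant. The passage from generators to processes is the classical theorem of Trotter and Kurtz \cite[Theorems 1.6.5 and 4.2.12]{EK}; we include a proof of the case we use. Recovering a measure from finite samples is a standard idea, see \cite{GPW} and \cite[Section 6]{BCF}.

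\subsection{Organization of the paper}

Sections~\ref{sect_bise} and~\ref{sect_cond} recall the limiting process and the conditions on the graphs. The general theorem is stated in Section~\ref{sect_thm}. Its proof occupies Section~\ref{sect_walk}, on the walk, and Section~\ref{sect_geom}, on the geometry. Theorem~\ref{main_thm} is deduced in Section~\ref{sect_lattice}.

\subsection{Notations}

The graphs $G$ that we consider are finite and connected, have at least one edge, and satisfy $o\in V(G)\subset\Z^d$. We write $d_G$ for the graph distance, $R_G$ for the effective resistance with unit conductances, and $\mu_G(x)=\deg(x)/(2\abs{E(G)})$. Recall that $R_G$ is a metric and that $R_G\leq d_G$. The simple random walk $X^G$ starts at $o$ unless another starting point is indicated, as in $\EE_x$. The hitting time of $y$ is $\tau_y$. The supremum norm is $\|\cdot\|$, and $m(f)=\int f\,dm$.

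We set $X^G_t=X^G_{\lfloor t\rfloor}$. All our limiting processes are continuous. Convergence in the Skorokhod space therefore amounts to convergence for the locally uniform topology, and it carries over to linearly interpolated paths.

\section{Brownian motion on the ISE}\label{sect_bise}

\subsection{The continuum random tree and its embedding}

Let ${\bf e}:[0,\zeta]\to[0,\infty)$ be either a Brownian excursion of duration $\zeta=1$, or a Brownian excursion conditioned to reach level $h$. The quotient of $[0,\zeta]$ by the pseudo-metric
\[
d_\fT(s,t)={\bf e}(s)+{\bf e}(t)-2\min_{[s\wedge t,s\vee t]}{\bf e}
\]
is a compact real tree $\fT$, rooted at the class of $0$. It is called the CRT in the first case and the $h$-CRT in the second. We treat both cases together. The image $\lambda$ of Lebesgue measure on $[0,\zeta]$ has full support in $\fT$, and we put $\mu=\lambda/\lambda(\fT)$.

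Given $\fT$, let $\phi:\fT\to\R^d$ be the continuous centred Gaussian process such that $\phi(\rt)=0$ and $\phi(x)-\phi(y)$ has covariance $d_\fT(x,y)\,\mathrm{Id}$, with independent coordinates. The measure $\lambda\circ\phi^{-1}$ is the ISE, respectively the $h$-ISE.

\subsection{Brownian motion on a real tree}

Let $(T,r)$ be a compact real tree with more than one point, and let $m$ be a finite measure of full support. The Brownian motion $B$ on $(T,r,m)$ was defined by Aldous \cite{Al91}; for its existence see \cite[Section 6]{Cr09}. We use only the following parts of the definition. It is a strong Markov process with continuous paths, and for $x\neq y$ and $f$ bounded and measurable,
\begin{equation}\label{eq_occ}
\EE_x\int_0^{\tau_y}f(B_s)\,ds=\int\bigl(r(x,y)+r(y,z)-r(x,z)\bigr)f(z)\,m(dz).
\end{equation}
The kernel is usually written as twice the distance from $y$ to the branch point of $x,y,z$. For $\alpha,\beta>0$, the process $(B_{t/(\alpha\beta)})_{t\geq0}$ satisfies \eqref{eq_occ} on $(T,\alpha r,\beta m)$.

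Let $B^\fT$ be the Brownian motion on $(\fT,d_\fT,\lambda)$ started at the root. For $d\geq8$, the process $\phi(B^\fT)$ is $B^{\mathrm{ISE}}$ when $\fT$ is the CRT, and $B^{h\text{-}\mathrm{ISE}}$ when $\fT$ is the $h$-CRT.

\section{Skeletons and conditions $(S)$, $(G)$ and $(R)$}\label{sect_cond}

\subsection{The skeleton of a graph}

A \emph{graph spatial tree} is a rooted real tree, spanned by its root and $K$ marked points, together with a continuous map to $\R^d$ called its embedding. The root, the marks and the branch points cut it into at most $2K-1$ edges. They form a rooted and marked combinatorial tree, its \emph{shape}.

Between two graph spatial trees of the same shape there is a homeomorphism $\Upsilon$ which preserves the root and the marks and is linear on each edge. If the edge lengths are $\ell,\ell'$ and the embeddings are $\psi,\psi'$, set
\[
D=\Bigl(\max_e\abs{\ell(e)-\ell'(e)}+\|\psi-\psi'\circ\Upsilon\|\Bigr)\wedge1 .
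\]
For different shapes set $D=1$. This is the separable metric of \cite[Section 7]{Cr09}.

\begin{definition}\label{def_skel}
Let $V_1,\dots,V_K$ be vertices of $G$. A \emph{$K$-skeleton} is a graph spatial tree $\T$ with marks $V_1,\dots,V_K$, together with a map $\pi$ from $V(G)$ to a set $W\subset V(G)\cap\T$, such that
\begin{enumerate}
\item $\pi(o)$ is the root of $\T$, and $\pi(V_i)=V_i$ for $i\leq K$;
\item on $W$, the metric of $\T$ is $d_G$ and the embedding is the inclusion in $\R^d$.
\end{enumerate}
\end{definition}

If $G$ is a tree, we take for $\T$ the union of the paths from $o$ to the $V_i$, with edges embedded linearly, and for $\pi(x)$ the vertex of $\T$ closest to $x$.

\begin{remark}
For a general graph, \cite[Section 3]{BCF} takes for $W$ the cut-points (endpoints of bridges) which separate $o$ from some $V_i$. On an event called ``tree-like'' there, these points are joined into a tree whose edge lengths reproduce the graph distances between neighbouring points of $W$. The vertex $\pi(x)$ is the last point of $W$ separating $x$ from $o$; it is $x$ itself if $x\in W$, and the root if there is no such point. Graph distances add across separating vertices, so this is a skeleton in the sense of Definition~\ref{def_skel}. We need nothing else from that construction.
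\end{remark}

\subsection{The conditions}

Let $(G_n)$ be random graphs. Let $(V_i^n)_{i\geq1}$ be vertices of $G_n$ which, given $G_n$, are i.i.d.\ with some law $p_n$. For each $K$, we assume that a $K$-skeleton $(\T^{(n,K)},\pi^{(n,K)})$ with marks $V^n_1,\dots,V^n_K$ is defined on an event whose probability tends to $1$ as $n\to\infty$. Throughout,
\[
d_n=n^{-1}d_{G_n},\qquad r_n=n^{-1}R_{G_n},\qquad \mu_n=\mu_{G_n}.
\]
Given $(\fT,\phi)$, let $(V_i)_{i\geq1}$ be i.i.d.\ with law $\mu$, and let $\fT^{(K)}$ be the subtree spanned by the root and $V_1,\dots,V_K$. Below, $\sigma_d,\sigma_\phi,\nu,\rho$ are positive constants, and
\[
d_\infty=\sigma_d\,d_\fT,\qquad \phi_\infty=\sigma_\phi\sqrt{\sigma_d}\,\phi .
\]

\begin{definition}
Let
\[
\Delta^{(n,K)}=\max_{x\in V(G_n)}\Bigl(d_n(x,\pi^{(n,K)}(x))+n^{-1/2}|x-\pi^{(n,K)}(x)|\Bigr).
\]
\emph{Condition $(S)$} holds if $\lim_{K}\limsup_{n}\PR[\Delta^{(n,K)}>\epsilon]=0$ for every $\epsilon>0$.
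\end{definition}

Condition $(S)$ of \cite{BCF} bounds the intrinsic and Euclidean diameters of the fibres of $\pi^{(n,K)}$. It implies the condition above, because $x$ and $\pi^{(n,K)}(x)$ lie in the same fibre.

\begin{definition}
\emph{Condition $(G)_{\sigma_d,\sigma_\phi}$} holds if, for every $K$, the tree $\T^{(n,K)}$, with its metric divided by $n$ and its embedding divided by $n^{1/2}$, converges in law for $D$ to $(\fT^{(K)},d_\infty,\phi_\infty)$. \emph{Condition $(G)^+_{\sigma_d,\sigma_\phi,\nu}$} holds if, jointly with this, $n^{-2}\abs{E(G_n)}$ converges in law to $\nu\lambda(\fT)$.
\end{definition}

\begin{definition}
\emph{Condition $(R)_\rho$} holds if $r_n(o,V_i^n)/d_n(o,V_i^n)\to\rho$ in probability for every $i$.
\end{definition}

\begin{definition}
For $C\subset V(G_n)$, let $E(C)$ be the set of edges with both endpoints in $C$. The points $V_i^n$ are \emph{chosen according to uniform edge-volume} if
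\[
\max_{C\text{ connected}}\abs{p_n(C)-\frac{\abs{E(C)}}{\abs{E(G_n)}}}\longrightarrow0\quad\text{in probability.}
\]
\end{definition}

\section{Scaling limit for simple random walks on critical graphs}\label{sect_thm}

\begin{theorem}\label{thm_general}
Let $\fT$ be the CRT or the $h$-CRT. Suppose that the points $V_i^n$ are chosen according to uniform edge-volume, and that $(S)$ and $(R)_\rho$ hold.
\begin{enumerate}
\item If $(G)_{\sigma_d,\sigma_\phi}$ holds, then
\[
\bigl(n^{-1/2}X^{G_n}_{n\abs{E(G_n)}t}\bigr)_{t\geq0}\longrightarrow\bigl(\sigma_\phi\sqrt{\sigma_d}\,\phi(B^\fT_{(\rho\sigma_d)^{-1}\lambda(\fT)t})\bigr)_{t\geq0}.
\]
\item If $(G)^+_{\sigma_d,\sigma_\phi,\nu}$ holds, then
\[
\bigl(n^{-1/2}X^{G_n}_{n^3t}\bigr)_{t\geq0}\longrightarrow\bigl(\sigma_\phi\sqrt{\sigma_d}\,\phi(B^\fT_{(\nu\rho\sigma_d)^{-1}t})\bigr)_{t\geq0}.
\]
\end{enumerate}
Both limits are in annealed law, for the topology of uniform convergence on compact time intervals.
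\end{theorem}

For the $h$-CRT this gives Theorem 5.1 of \cite{BCF}. For the CRT we have $\lambda(\fT)=1$, so $(G)^+$ only adds to $(G)$ that $n^{-2}\abs{E(G_n)}\to\nu$ in probability, and we obtain Theorem 5.2 of \cite{BCF}.

The walk enters the proof only through the following statement about deterministic graphs. In it and in Section~\ref{sect_walk}, $\delta_n=1/(n\abs{E(G_n)})$ is the duration of one step. Note that $\delta_n\to0$.

\begin{proposition}\label{prop_walk}
Let $(T,r)$ be a rooted compact real tree with more than one point, and let $B$ be the Brownian motion on $(T,r,\mu)$, where $\mu$ is a probability measure of full support. Let $G_n$ be graphs and let $\eta_n:V(G_n)\to T$ satisfy $\eta_n(o)=\rt$ and
\begin{equation}\label{eq_hyp}
\max_{x,y}\abs{r_n(x,y)-r(\eta_n(x),\eta_n(y))}\to0,\qquad \mu_n\circ\eta_n^{-1}\to\mu\ \text{ weakly},
\end{equation}
as $n\to\infty$ along some sequence. Along that sequence, $Y^n_t=\eta_n(X^{G_n}_{t/\delta_n})$ converges in law in the Skorokhod space to $B$ started at the root.
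\end{proposition}

\section{Convergence of the walk from the Poisson equation}\label{sect_walk}

In this section we prove Proposition~\ref{prop_walk}. Let $Q_n$ be the transition matrix of the walk on $G_n$ and let $A_n=\delta_n^{-1}(Q_n-I)$. For a function $f$ on $T$ we write $\bar f=f\circ\eta_n$, leaving $n$ implicit.

\subsection{Preliminaries}

On a graph $G$, let $g_y(x,z)$ be the expected number of visits to $z$ strictly before $\tau_y$, starting from $x$, divided by $\deg(z)$. It is symmetric in $x$ and $z$, and $g_y(x,\cdot)$ is the voltage of the unit current from $x$ to $y$, grounded at $y$ \cite[Chapter 2]{LP}. In particular $g_y(x,x)=R_G(x,y)$. By superposition, $g_y(x,\cdot)-g_y(z,\cdot)$ is a voltage for the unit current from $x$ to $z$. Hence $R_G(x,z)=g_y(x,x)-2g_y(x,z)+g_y(z,z)$, that is,
\begin{equation}\label{eq_green}
2g_y(x,z)=R_G(x,y)+R_G(y,z)-R_G(x,z).
\end{equation}
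On $G_n$ we have $\delta_n\deg(z)=2\mu_n(z)/n$, so \eqref{eq_green} gives the exact analogue of \eqref{eq_occ}:
\begin{equation}\label{eq_occn}
\delta_n\EE_x\sum_{k<\tau_y}f(X^{G_n}_k)=\int\bigl(r_n(x,y)+r_n(y,z)-r_n(x,z)\bigr)f(z)\,\mu_n(dz).
\end{equation}

Next we check that the semigroup $(P_t)$ of $B$ is Feller. Taking $f=1$ in \eqref{eq_occ} gives $\EE_x\tau_y\leq2r(x,y)$. For $f\in C(T)$, the strong Markov property and the continuity of paths then give
\[
P_tf(y)=\EE_xf(B_{\tau_y+t})\longrightarrow P_tf(x)\qquad\text{as }y\to x.
\]
Also $P_tf\to f$ pointwise as $t\to0$. We may therefore use the standard properties of Feller semigroups \cite[Chapter 19]{Kal}. The semigroup is strongly continuous on $C(T)$, with a generator $A$. The domain $\Dom(A^2)$ is dense, and $A^2$ commutes with $P_t$ on it. Finally, Dynkin's formula holds for $w\in\Dom(A)$ at stopping times of finite mean.

\subsection{Convergence of the generators}

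\begin{lemma}\label{lem_gen}
For every $w\in\Dom(A)$ there are functions $w_n$ on $V(G_n)$ such that $\|w_n-\bar w\|\to0$ and $\|A_nw_n-\overline{Aw}\|\to0$.
\end{lemma}

\begin{proof}
Let $f=Aw$ and $u(x)=\int r(x,z)f(z)\,\mu(dz)$. By Dynkin's formula at $\tau_y$ and \eqref{eq_occ},
\[
w(y)-w(x)=r(x,y)\mu(f)+u(y)-u(x).
\]
Adding the same equation with $x$ and $y$ exchanged shows that $\mu(f)=0$. Hence $w=c+u$ for a constant $c$, which is \eqref{eq_key}. Define
\[
f_n=\bar f-\mu_n(\bar f),\qquad w_n(x)=c+\int r_n(x,z)f_n(z)\,\mu_n(dz).
\]

The operator $A_n$ is self-adjoint on $L^2(\mu_n)$ and its kernel consists of the constants. As $\mu_n(f_n)=0$, the equation $A_nv=f_n$ has a solution. Dynkin's formula for the walk and \eqref{eq_occn} give $v(y)-v(x)=w_n(y)-w_n(x)$. Thus $A_nw_n=f_n$, and $\|f_n-\bar f\|=|\mu_n(\bar f)|\to|\mu(f)|=0$.

By this and the first part of \eqref{eq_hyp}, uniformly in $x$,
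\[
w_n(x)-\bar w(x)=\int r(\eta_n(x),z)f(z)\,(\mu_n\circ\eta_n^{-1}-\mu)(dz)+o(1).
\]
The set $\{r(a,\cdot)f:a\in T\}$ is compact in $C(T)$, and weak convergence of probability measures is uniform over compact sets of test functions. So the integral tends to $0$ uniformly in $x$.
\end{proof}

\subsection{Convergence of the semigroups}

\begin{lemma}\label{lem_semi}
If $f\in C(T)$ and $k_n\geq0$ are integers with $k_n\delta_n\to t\in[0,\infty)$, then $\|Q_n^{k_n}\bar f-\overline{P_tf}\|\to0$.
\end{lemma}

\begin{proof}
Let $e_t(f)$ be the supremum of $\limsup_n\|Q_n^{k_n}\bar f-\overline{P_tf}\|$ over all such sequences $(k_n)$. A sequence for $s+t$ is the sum of a sequence for $s$ and one for $t$. Since $Q_n$ and $P_t$ are contractions, we get
\begin{equation}\label{eq_sub}
e_{s+t}(f)\leq e_s(f)+e_t(P_sf),\qquad e_t(f)\leq e_t(w)+2\|f-w\|.
\end{equation}

Let $w\in\Dom(A)$. We have $Q_n^kw_n=w_n+\delta_n\sum_{j<k}Q_n^jA_nw_n$, so by Lemma~\ref{lem_gen}
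\[
Q_n^k\bar w=\bar w+\delta_n\sum_{j<k}Q_n^j\overline{Aw}+o(1)
\]
in supremum norm, uniformly in $k\leq k_n$. If $w\in\Dom(A^2)$, the same formula applied to $Aw$ gives $\|Q_n^j\overline{Aw}-\overline{Aw}\|\leq j\delta_n\|A^2w\|+o(1)$. Substituting,
\[
\limsup_n\|Q_n^{k_n}\bar w-\bar w-t\,\overline{Aw}\|\leq\tfrac12t^2\|A^2w\|.
\]
Taylor's formula gives the same bound for $\|P_tw-w-tAw\|$, so $e_t(w)\leq t^2\|A^2w\|$. By \eqref{eq_sub}, for every integer $m\geq1$,
\[
e_t(w)\leq\sum_{i=0}^{m-1}e_{t/m}(P_{it/m}w)\leq\frac{t^2}{m}\|A^2w\|.
\]
Thus $e_t$ vanishes on $\Dom(A^2)$. By density and \eqref{eq_sub}, it vanishes on $C(T)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition~\ref{prop_walk}]
Lemma~\ref{lem_semi} and the Markov property give the convergence of the finite-dimensional distributions, by induction on the number of times. Since $T$ is compact, it remains to check Aldous's criterion \cite[Theorems 16.10 and 16.11]{Kal}: for all uniformly bounded stopping times $\theta_n$ of $Y^n$ and all positive constants $s_n\to0$, we need $r(Y^n_{\theta_n},Y^n_{\theta_n+s_n})\to0$ in probability.

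Suppose $k_n\delta_n\to0$. The linear maps $f\mapsto Q_n^{k_n}\bar f-\bar f$ have norm at most $2$, so the convergence in Lemma~\ref{lem_semi} is uniform over the compact set $\{r(a,\cdot):a\in T\}$. Evaluating at $x$ with $a=\eta_n(x)$, we obtain
\[
\omega_n(k_n)\to0,\qquad\text{where }\ \omega_n(k)=\max_x\EE_x\,r\bigl(\eta_n(x),\eta_n(X^{G_n}_{k})\bigr).
\]
Now take $k_n=\lfloor s_n/\delta_n\rfloor$. Between times $\theta_n$ and $\theta_n+s_n$ the walk makes $k_n$ or $k_n+1$ steps. The strong Markov property at step $\lfloor\theta_n/\delta_n\rfloor$ gives
\[
\EE_o\,r(Y^n_{\theta_n},Y^n_{\theta_n+s_n})\leq\omega_n(k_n)+\omega_n(k_n+1)\to0.\qedhere
\]
\end{proof}

\section{The conditions imply convergence of volume and resistance}\label{sect_geom}

We now work under the assumptions of Theorem~\ref{thm_general} and construct maps $\eta_n$ satisfying \eqref{eq_hyp}. Let
\[
\gamma_k=\max_{a\in\fT}\min_{i\leq k}d_\infty(a,V_i).
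\]
Since $\fT$ is compact and $\mu$ has full support, $\gamma_k\to0$ almost surely.

\subsection{A coupling}

\begin{lemma}\label{lem_coupling}
One can define $(\fT,\phi,(V_i))$ and all the $(G_n,(V^n_i))$ on one probability space, and find integers $K_n\to\infty$, random maps $\eta_n:V(G_n)\to\fT$ with $\eta_n(o)=\rt$, and random variables $\epsilon_n\to0$ in probability, such that with probability tending to $1$:
\begin{enumerate}
\item[(a)] $\eta_n(V_i^n)=V_i$ for all $i\leq K_n$;
\item[(b)] $\abs{d_n(x,y)-d_\infty(\eta_n(x),\eta_n(y))}\leq\epsilon_n$ for all $x,y$;
\item[(c)] $|n^{-1/2}x-\phi_\infty(\eta_n(x))|\leq\epsilon_n$ for all $x$;
\item[(d)] every point of $\fT$ is within $d_\infty$-distance $\epsilon_n$ of the range of $\eta_n$.
\end{enumerate}
Under $(G)^+$ one can also arrange that $n^{-2}\abs{E(G_n)}\to\nu\lambda(\fT)$ in probability.
\end{lemma}

\begin{proof}
Fix $K$. By $(G)$ and Skorokhod's representation theorem, we can couple the rescaled skeletons with $\fT^{(K)}$ so that their $D$-distance $D_{n,K}$ tends to $0$ in probability. We sample the remaining variables on each side from their conditional laws.

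On $\{D_{n,K}<1\}$ the shapes agree, and we consider the map $\Upsilon\circ\pi^{(n,K)}$. Otherwise, or if the skeleton is undefined, we map everything to the root. The map $\Upsilon\circ\pi^{(n,K)}$ sends $o$ to the root and $V_i^n$ to $V_i$ for $i\leq K$. As $\Upsilon$ changes distances by at most $2KD_{n,K}$, properties (b), (c) and (d) hold with the error
\[
\epsilon_{n,K}=2\Delta^{(n,K)}+2KD_{n,K}+\gamma_K .
\]
Set $\epsilon_{n,K}=1$ if the skeleton is undefined. Under $(G)^+$, include the volumes in the coupling and add $|n^{-2}\abs{E(G_n)}-\nu\lambda(\fT)|$ to $\epsilon_{n,K}$.

By $(S)$ we have $\lim_K\limsup_n\mathbb E[\epsilon_{n,K}\wedge1]=0$. Hence $\epsilon_n=\epsilon_{n,K_n}$ tends to $0$ in probability if $K_n\to\infty$ slowly enough. In particular $D_{n,K_n}<1$ with probability tending to $1$. To obtain a single probability space, sample $(\fT,\phi,(V_i))$ first, and then each $(G_n,(V_i^n))$ from its conditional law in the coupling of index $K_n$.
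\end{proof}

In the next two proofs we work on the event where (a)--(d) hold, and $o(1)$ denotes a quantity that tends to $0$ in probability as $n\to\infty$ with $k$ fixed. By (a) and (b), if $k\leq K_n$, then for every vertex $x$ there is $i\leq k$ with
\begin{equation}\label{eq_net}
d_\infty(\eta_n(x),V_i)\leq\gamma_k\qquad\text{and}\qquad d_n(x,V_i^n)\leq\gamma_k+\epsilon_n .
\end{equation}

\subsection{The volume}

Let $\beta(m,m')=\sup_f|m(f)-m'(f)|$, where $f:\fT\to[0,1]$ ranges over the $1$-Lipschitz functions for $d_\infty$. This distance metrizes weak convergence of probability measures on $\fT$.

\begin{lemma}\label{lem_vol}
We have $\beta(\mu_n\circ\eta_n^{-1},\mu)\to0$ in probability.
\end{lemma}

\begin{proof}
Fix $k$. Partition $V(G_n)$ into Voronoi cells $C_1,\dots,C_k$: put $x$ in $C_i$ if $i$ is the smallest index minimizing $d_n(x,V_i^n)$. If $x\in C_i$ and $y$ lies on a geodesic from $x$ to $V_i^n$, then
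\[
d_n(y,V_j^n)-d_n(y,V_i^n)\geq d_n(x,V_j^n)-d_n(x,V_i^n)\qquad\text{for all }j\leq k,
\]
so $y\in C_i$. Hence every non-empty cell is connected.

Let $\hat p_n$ be the empirical measure of $V^n_{k+1},\dots,V^n_{K_n}$. Given $G_n$ and $V^n_1,\dots,V^n_k$, the cells are fixed and these points are i.i.d.\ with law $p_n$. Using in turn the definition of $\mu_n$, the uniform edge-volume assumption and Chebyshev's inequality,
\[
\mu_n(C_i)\geq\frac{\abs{E(C_i)}}{\abs{E(G_n)}}=p_n(C_i)+o(1)=\hat p_n(C_i)+o(1).
\]
Both $\mu_n$ and $\hat p_n$ have mass $1$, so $\sum_{i\leq k}|\mu_n(C_i)-\hat p_n(C_i)|=o(1)$. By \eqref{eq_net} and (b), each set $\eta_n(C_i)$ has diameter at most $2\gamma_k+3\epsilon_n$. Therefore
\[
\beta(\mu_n\circ\eta_n^{-1},\hat p_n\circ\eta_n^{-1})\leq2\gamma_k+o(1).
\]
By (a), $\hat p_n\circ\eta_n^{-1}$ is the empirical measure of $V_{k+1},\dots,V_{K_n}$, which converges weakly to $\mu$ by the law of large numbers. Letting $k\to\infty$ finishes the proof.
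\end{proof}

\subsection{The resistance}

When $G_n$ is a tree we have $r_n=d_n$ and $\rho=1$, and the next lemma is just (b). Its proof is needed only for graphs with cycles.

\begin{lemma}\label{lem_res}
We have $\max_{x,y}|r_n(x,y)-\rho\,d_\infty(\eta_n(x),\eta_n(y))|\to0$ in probability.
\end{lemma}

\begin{proof}
{\it Step 1: Resistance from the origin.} By $(R)_\rho$, (a) and (b), we have $r_n(o,V_i^n)=\rho\,d_\infty(\rt,V_i)+o(1)$ for each $i$. Since $r_n$ is a metric bounded by $d_n$, \eqref{eq_net} gives
\[
\xi_n:=\max_x|r_n(o,x)-\rho\,d_\infty(\rt,\eta_n(x))|\leq(1+\rho)\gamma_k+o(1).
\]
As $k$ is arbitrary, $\xi_n\to0$ in probability.

\smallskip
{\it Step 2: An approximate series law.} Fix vertices $x,y$. Let $b$ be the branch point of the root, $\eta_n(x)$ and $\eta_n(y)$ in $\fT$. By (d), choose a vertex $s$ with $d_\infty(\eta_n(s),b)\leq\epsilon_n$. Put $\epsilon_n'=3\epsilon_n+1/n$ and $N=\{z:d_n(z,s)\leq\epsilon_n'\}$.

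Let $(u,v)$ be one of the pairs $(o,x)$, $(o,y)$, $(x,y)$. We claim that every path from $u$ to $v$ in $G_n$ meets $N$. By (b), the images of consecutive vertices of the path are joined by arcs of length at most $\epsilon_n+1/n$. These arcs form a continuous path from $\eta_n(u)$ to $\eta_n(v)$, which contains $b$ because $\fT$ is a real tree. So some vertex $z$ of the path has $d_\infty(\eta_n(z),b)\leq\epsilon_n+1/n$, and $z\in N$ by (b).

A walk from $u$ therefore cannot visit $v$ before hitting $N$. By the strong Markov property, then \eqref{eq_green} and the triangle inequality,
\[
0\leq g_s(u,v)\leq\max_{z\in N}g_s(z,v)\leq\max_{z\in N}R_{G_n}(z,s)\leq n\epsilon_n'.
\]
In view of \eqref{eq_green}, this says
\begin{equation}\label{eq_series}
0\leq r_n(u,s)+r_n(s,v)-r_n(u,v)\leq2\epsilon_n'.
\end{equation}

\smallskip
{\it Step 3: Conclusion.} Combining \eqref{eq_series} for the three pairs gives
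\[
|r_n(x,y)-r_n(o,x)-r_n(o,y)+2r_n(o,s)|\leq4\epsilon_n'.
\]
In the tree we have the exact identity
\[
d_\infty(\eta_n(x),\eta_n(y))=d_\infty(\rt,\eta_n(x))+d_\infty(\rt,\eta_n(y))-2d_\infty(\rt,b).
\]
The maximum in the lemma is thus at most $4\epsilon_n'+4\xi_n+2\rho\epsilon_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_general}}

It suffices to prove the convergence along a further subsequence of any given subsequence. Choose it so that, almost surely, (a)--(d) hold eventually and the limits in Lemmas~\ref{lem_coupling}, \ref{lem_vol} and~\ref{lem_res} all hold. Fix such a realization of the graphs and of $(\fT,\phi)$.

Proposition~\ref{prop_walk} applies with $T=\fT$, $r=\rho\sigma_d\,d_\fT$ and $\mu=\lambda/\lambda(\fT)$. By the scaling noted after \eqref{eq_occ}, it gives
\[
\bigl(\eta_n(X^{G_n}_{n\abs{E(G_n)}t})\bigr)_{t\geq0}\longrightarrow\bigl(B^\fT_{(\rho\sigma_d)^{-1}\lambda(\fT)t}\bigr)_{t\geq0}
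\]
in law. Apply the continuous map $\phi_\infty$ and use (c). This proves the convergence in (1) for the fixed realization.

Under $(G)^+$, multiply time by $n^2/\abs{E(G_n)}$. This factor tends to $1/(\nu\lambda(\fT))$, so we obtain the convergence in (2) for the fixed realization. The annealed statements follow by bounded convergence. \qed

\section{Application to lattice trees}\label{sect_lattice}

Let $G_n=T_n$ and let the $V_i^n$ be independent uniform vertices of $T_n$. We use the skeletons described after Definition~\ref{def_skel}.

\subsection{Conditions $(G)^+$ and $(S)$}

The following theorem of Cabezas, Fribergh, Holmes and Perkins rests on the lace expansion \cite{CFHP2}. It is the same input as in \cite[Section 8]{BCF}.

\begin{theorem}[{\cite[Example 17, Remark 18 and Theorem 19(b),(c)]{CFHP}}]\label{thm_input}
Let $d>8$ and let $L$ be large enough. There are $\sigma_0,\nu>0$, depending only on $d$ and $L$, such that for every $h>0$ the sequence $(T_n,(V_i^n))$ satisfies $(S)$ and $(G)^+_{1,\sigma_0,\nu}$, with $\fT$ the $h$-CRT.
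\end{theorem}

\begin{remark}
Two conventions differ in \cite{CFHP}. First, the limit is described there by sampling paths from historical Brownian motion. In the Brownian snake construction \cite[Chapter IV]{LG}, these paths are the restrictions of $\sigma_0\phi$ to the arcs from the root to the $V_i$. The total mass is a fixed multiple of $\lambda(\fT)$, and we have absorbed the multiple in $\nu$. Second, the tree is conditioned there to reach height $\lfloor hn\rfloor$ rather than $\lceil hn\rceil$. The probability of reaching height $m$ is asymptotic to $c/m$ \cite{HH}, so the total variation distance between the two conditioned laws tends to $0$.
\end{remark}

\subsection{Proof of Theorem~\ref{main_thm}}

On a tree, resistance equals graph distance, so $(R)_1$ holds. Let $M>hn$ be the number of vertices of $T_n$. A connected set $C$ of $j\geq1$ vertices contains $j-1$ edges, so
\[
\abs{p_n(C)-\frac{\abs{E(C)}}{\abs{E(T_n)}}}=\abs{\frac jM-\frac{j-1}{M-1}}\leq\frac1M\leq\frac1{hn}.
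\]
The points are therefore chosen according to uniform edge-volume. By Theorem~\ref{thm_input}, part (2) of Theorem~\ref{thm_general} applies. It gives Theorem~\ref{main_thm} with $C_1=\sigma_0$ and $C_2=1/\nu$. \qed

\end{document}
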